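\documentclass[envcountsame]{llncs}

\usepackage{times}
\usepackage{amssymb,amsmath}

\newcommand{\q}{{\boldsymbol{q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\sub}{\sqsubseteq_\T}
\newcommand{\gen}{\rightsquigarrow}
\newcommand{\st}{{\star}}
\newcommand{\twords}{\mathbf{W}_\T}
\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}
\newcommand{\LOGCFL}{\ensuremath{\mathsf{LOGCFL}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\LNL}{\ensuremath{\mathsf{L}^{\mathsf{NL}}}}

\title{A Simple Construction of Optimal Datalog Rewritings for \OWLQL{}
Ontology-Mediated Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bienvenu, Kikot, Kontchakov, Podolskii
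and Zakharyaschev that three classes of \OWLQL{} ontology-mediated queries have
nonrecursive datalog rewritings whose construction and evaluation stay within the
combined complexity of query answering, \LOGCFL{} or \NL. One scheme of clauses
serves all three classes. It needs no balanced splitting, circuits, tree
witnesses or computation of tree decompositions, and in each case the rewriting
is produced in logarithmic space with an \NL{} oracle.
\end{abstract}

\section{Introduction}

In ontology-based data access~\cite{Poggi08}, an ontology-mediated query (OMQ),
which consists of an ontology and a conjunctive query (CQ), is answered by
rewriting it into a database query. For \OWLQL, the combined complexity of OMQ
answering drops from $\mathsf{NP}$ to \LOGCFL, \NL{} and \LOGCFL, respectively,
in the following classes~\cite{BKP15}:
\begin{enumerate}
\item[(\emph{i})] ontologies of depth $\le d$ and CQs of treewidth $\le t$;
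\item[(\emph{ii})] ontologies of depth $\le d$ and tree-shaped CQs with
$\le\ell$ leaves;
\item[(\emph{iii})] arbitrary ontologies and tree-shaped CQs with $\le\ell$ leaves.
\end{enumerate}
Bienvenu et al.~\cite{BKKPZ16} showed that these bounds can be attained by
rewriting into nonrecursive datalog (NDL). We reprove their theorem in the
following form, which is slightly stronger: their transducers for (\emph{i})
and (\emph{iii}) use a \LOGCFL{} oracle.

\begin{theorem}\label{thm:main}
Fix $d$, $t$ and $\ell$. For each of the classes \textup{(}i\textup{)--(}iii\textup{)},
an \LNL-transducer computes NDL-rewritings of bounded width over arbitrary
ABoxes. For \textup{(}i\textup{)} and \textup{(}iii\textup{)}, evaluation of
these rewritings is in \LOGCFL{} for combined complexity. For
\textup{(}ii\textup{)}, the rewritings are linear and their evaluation is in \NL.
\end{theorem}

The proof in~\cite{BKKPZ16} has a separate construction and correctness argument
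for each class. In the two \LOGCFL{} cases, tree-splitting lemmas give programs
of logarithmic depth, which are made binary by Huffman coding and then evaluated
as semi-unbounded circuits. Case~(\emph{i}) also needs an algorithm for tree
decompositions~\cite{GLS99}. Case~(\emph{iii}) rests on tree witnesses, which are
recognised with the help of the \LOGCFL{} upper bound of~\cite{BKP15}. The later
account~\cite{PODS17} takes the same route through logarithmic depth and circuits,
and~\cite{DL17} extends the results to linear tuple-generating dependencies.

Two observations replace these tools. First, a program of bounded width with
small derivations can be run directly on a pushdown machine, whatever its depth.
So it is enough to place the variables of the CQ in the canonical model one at a
time. Second, one additional kind of clause, with a single body atom, takes care
of unbounded ontology depth: when a connected part of the CQ lies deep in the
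model, we move it to the top of an isomorphic tree and carry on.

Several ingredients are borrowed. From~\cite{BKKPZ16} we take the notion of
width, the encoding of anonymous elements by types in predicate names together
with the translation of atoms, and the device for keeping a program linear. The
link between small proof trees and parallel complexity is due to
Ruzzo~\cite{Ruzzo80} and, for datalog, to Ullman and Van Gelder~\cite{UvG88}.
Dynamic programming over all components of small separators goes back to Arnborg
et al.~\cite{ACP87}. That a subtree of the canonical model is determined by the
last role of its root underlies the combined approach~\cite{KR10} and algorithms
for path queries~\cite{BOS15}. The only results used without proof are the basic
facts (F1)--(F4) below.

\section{Preliminaries}\label{sec:prelims}

A \emph{role} $R$ is a role name $P$ or its inverse $P^-$, and a \emph{basic
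concept} $B$ is a concept name $A$ or $\exists R$. A \emph{TBox} (ontology) $\T$
consists of finitely many axioms $B_1\sqsubseteq B_2$, $R_1\sqsubseteq R_2$,
$B_1\sqcap B_2\sqsubseteq\bot$ and $R_1\sqcap R_2\sqsubseteq\bot$; we write $\sub$
for the inclusions it entails. An \emph{ABox} $\A$ consists of finitely many
atoms $A(a)$ and $P(a,b)$, and $\ind(\A)$ is its set of individuals. We read
$P^-(y,z)$ as $P(z,y)$.

A CQ $\q(\vec x)$ is an existentially quantified conjunction of atoms $A(u)$ and
$P(u,u')$ over variables, with answer variables $\vec x$. Its \emph{Gaifman graph}
joins distinct variables that share an atom; treewidth, tree shape and leaves
refer to this graph. An OMQ is a pair $(\T,\q(\vec x))$.

For role names of $\T$ and their inverses, let $R\gen S$ mean that
$\exists R^-\sub\exists S$ and $R^-\not\sub S$, and let $\gen^*$ be the reflexive
and transitive closure of $\gen$. The set $\twords$ contains the empty word
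$\varepsilon$ and all $R_1\dots R_n$ with $R_1\gen\dots\gen R_n$. The \emph{depth}
of $\T$ is the supremum of the lengths of these words. If $\A$ is consistent with
$\T$, the \emph{canonical model} $\C$ has as elements all $a\in\ind(\A)$ and all
words $aRw$ with $Rw\in\twords$ and $\T,\A\models\exists R(a)$. An atom over
individuals is true in $\C$ iff $\T$ and $\A$ entail it. The other true atoms are
those of the following forms whose arguments are elements:
\begin{equation}\label{eq:can}
A(eR)\text{ if }\exists R^-\sub A,\quad\
P(e,eR)\text{ if }R\sub P,\quad\
P(eR,e)\text{ if }R\sub P^-.
\end{equation}
We call $eR$ a \emph{child} of $e$. The following facts are standard; see
\cite{CDLLR07,ACKZ09,KR10} for (F1)--(F3) and \cite{Sud78} for (F4).
\begin{description}
\item[(F1)] For consistent $\A$ and $\vec a$ in $\ind(\A)$, we have
$\T,\A\models\q(\vec a)$ iff $\C\models\q(\vec a)$.
\item[(F2)] For consistent $\A$, we have $\T,\A\models B(a)$ iff $B'(a)$ holds in
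$\A$ for some $B'\sub B$, and $\T,\A\models P(a,b)$ iff $R(a,b)$ holds in $\A$ for
some $R\sub P$. Any ABox inconsistent with $\T$ has an inconsistent subset of at
most two atoms.
\item[(F3)] The relation $\sub$ and consistency with $\T$ are decidable in \NL.
\item[(F4)] \LOGCFL{} is the class of languages accepted in polynomial time by
nondeterministic logspace machines with an additional unbounded stack.
\end{description}
An \emph{\LNL-transducer} is a deterministic logspace machine with a write-only
output tape and an \NL{} oracle. Its output has polynomial size.

An \emph{NDL program} $\Pi$ is a finite set of clauses
$\gamma_0\leftarrow\gamma_1\land\dots\land\gamma_m$, with atoms $\gamma_i$ over
variables, in which no predicate depends on itself, directly or indirectly. Its
length is $|\Pi|$. Concept names, role names and $=$ are \emph{EDB} predicates and
occur only in bodies; all other predicates are \emph{IDB}. The program is
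\emph{linear} if no body has two IDB atoms. A \emph{derivation} over $\A$ is a
tree of clause instances over $\ind(\A)$ in which each EDB atom is true in $\A$
and each node has one child for each IDB atom in its body, with that atom as head.
It derives the head of its root. A pair $(\Pi,G(\vec x))$ is an
\emph{NDL-rewriting} of $(\T,\q(\vec x))$ if, for all $\A$ and all $\vec a$ in
$\ind(\A)$, the atom $G(\vec a)$ is derivable iff $\T,\A\models\q(\vec a)$.
\emph{Evaluation} is the problem of deciding, given $(\Pi,G(\vec x))$, $\A$ and
$\vec a$, whether $G(\vec a)$ is derivable.

In all our programs, every IDB atom ends with the arguments $\vec x$, called the
\emph{parameters}. They therefore take the value $\vec a$ throughout a derivation
of $G(\vec a)$. We do not display them, nor the atoms $z=z$ that ensure that each
head variable occurs in the body. The \emph{width} of $\Pi$ is the largest number
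of variables other than $\vec x$ in a clause.

\section{Nonrecursive Datalog with Small Derivations}

We say that $\Pi$ has \emph{small derivations} if every derivation, over any
ABox, has at most $|\Pi|$ nodes. Linear NDL programs have this property, as their
derivations are paths that do not repeat a clause.

\begin{lemma}\label{l:eval}
Evaluation of NDL programs of bounded width with small derivations is in \LOGCFL.
For linear NDL programs of bounded width, it is in \NL.
\end{lemma}
\begin{proof}
Keep the atoms still to be derived on a stack, starting with $G(\vec a)$. In each
round, pop an atom, guess a clause instance with this head, check its EDB atoms
in $\A$ and push its IDB body atoms. Accept if the stack becomes empty within
$|\Pi|$ rounds. An instance of a clause or an atom is given by a pointer into
$\Pi$ and boundedly many pointers into $\A$, so (F4) applies. If $\Pi$ is linear,
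the stack never holds more than one atom and fits on the work tape. \qed
\end{proof}

\section{Step and Jump Clauses}\label{sec:clauses}

Fix an OMQ $(\T,\q(\vec x))$. Replace each answer variable $x_i$ in $\q$ by a
fresh quantified variable $u$ and add the atom $u=x_i$, regarded as a unary atom
on $u$. The Gaifman graph keeps its shape, and its vertex set $V$ now consists of
the quantified variables. For $X\subseteq V$, let $\partial X$ be the set of
variables outside $X$ with a neighbour in $X$. Whenever we speak of elements or
derivability, a consistent ABox $\A$ and a value $\vec a$ of $\vec x$ are
understood. The clauses will not depend on them.

\subsubsection{Detached trees.}
Extend $\C$ to a structure $\C^\st$ by adding an element $a\st Rw$ whenever
$Rw\in\twords$ and $\T,\A\models\exists S(a)$ for some $S\gen^*R$. Atoms on the new
elements are given by~\eqref{eq:can}. Write $\C^\st_e$ for the substructure formed
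by the elements with prefix $e$. As $a\st$ is not an element, no edge leaves the
tree $\C^\st_{a\st R}$. Since $\gen$ and~\eqref{eq:can} look only at the last role
of a word, we have:
\begin{description}
\item[(Iso)] If an element $e$ of $\C^\st$ begins with $a$ and ends with a role
$R$, then $a\st R$ is an element, and $ew\mapsto a\st Rw$ is an isomorphism from
$\C^\st_e$ onto $\C^\st_{a\st R}$.
\end{description}
Each new tree is in this way a copy of a subtree of $\C$. So $\C^\st$ has a
homomorphism to $\C$ that fixes $\C$.

A \emph{match for} $X\subseteq V$ is a map $h\colon X\cup\partial X\to\C^\st$ that
satisfies every atom of $\q$ containing a variable from $X$. By (F1) and the
homomorphism above,
\begin{equation}\label{eq:goal}
\T,\A\models\q(\vec a)\quad\text{iff}\quad\text{there is a match for }V.
\end{equation}

\subsubsection{Steps.}
A \emph{step} is a triple $(X,v,\Y)$, where $v\in X\subseteq V$ and $\Y$ is a
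partition of $X\setminus\{v\}$ into nonempty sets with no edges between them. Let
$\q_{X,v}$ be the set of atoms of $\q$ that contain $v$ and no other variable from
$X$. The set $\partial X\cup\{v\}$ includes the quantified variables of
$\q_{X,v}$ and all $\partial Y$ with $Y\in\Y$. Directly from the definition:
\begin{description}
\item[(Split)] A map on $X\cup\partial X$ is a match for $X$ iff it satisfies
$\q_{X,v}$ and restricts to a match for every $Y\in\Y$.
\end{description}

\subsubsection{The clauses.}
An \emph{address} is a word in $\twords$ or a word $\st Rw$ with $Rw\in\twords$.
Each element of $\C^\st$ is, in a unique way, an individual followed by an address.
The \emph{length} of an address or element is the number of roles in it. Fix $d$
and call addresses and elements of length $\le d$ \emph{short}. A \emph{type} is
a map $\vec w$ from a subset of $V$ to short addresses.

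The \emph{auxiliary clauses} are the following, over the signature of the OMQ and
for short addresses in the subscripts; here $B(y)$ stands for $R'(y,y')$ when
$B=\exists R'$:
\begin{align*}
A^*(y)&\leftarrow B(y) && \text{for } B\sub A,\\
P^*(y,z)&\leftarrow R(y,z) && \text{for } R\sub P,\\
E_\varepsilon(y)&\leftarrow (y=y),\\
E_{Rw}(y)&\leftarrow B(y) && \text{for } B\sub\exists R,\\
E_{\st Rw}(y)&\leftarrow B(y) && \text{for } B\sub\exists S \text{ and } S\gen^*R.
\end{align*}
By (F2), $A^*$ and $P^*$ define $A$ and $P$ on the individuals of $\C^\st$, and
$E_w(b)$ is derivable iff $bw$ is an element.

For an atom $\alpha$ of $\q$ and a type $\vec w$ defined on its quantified
variables, let $\alpha^{\vec w}$ be
\begin{itemize}
\item $\alpha$ with $A^*,P^*$ in place of $A,P$, if $\vec w$ is $\varepsilon$ on
all these variables;
\item $u=u$, if $\alpha=A(u)$ and $\vec w(u)$ ends with a role $R$ such that
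$\exists R^-\sub A$;
\item $u=u'$, if $\alpha=P(u,u')$ and either $\vec w(u')=\vec w(u)R$ with
$R\sub P$, or $\vec w(u)=\vec w(u')R$ with $R\sub P^-$.
\end{itemize}
Otherwise, $\alpha^{\vec w}$ is undefined. This transcribes~\eqref{eq:can}: a map
$u\mapsto\vec b(u)\vec w(u)$ into $\C^\st$ satisfies $\alpha$ iff
$\alpha^{\vec w}$ is defined and holds of the individuals $\vec b(u)$.

We use IDB predicates $G_X^{\vec w}$, for nonempty $X\subseteq V$ and types
$\vec w$ on $\partial X$. Their arguments correspond to $\partial X$, listed in a
fixed order, and a superscript with a larger domain denotes its restriction to
$\partial X$. As $\partial V=\emptyset$, there is just one such predicate for
$V$; it is the goal $G$.

The \emph{step clauses} for $(X,v,\Y)$ are
\begin{equation}\label{eq:step}
G_X^{\vec w}(\partial X)\ \leftarrow\ E_{\vec w(v)}(v)\ \land
\bigwedge_{\alpha\in\q_{X,v}}\alpha^{\vec w}\ \land\
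\bigwedge_{Y\in\Y}G_Y^{\vec w}(\partial Y),
\end{equation}
for all types $\vec w$ on $\partial X\cup\{v\}$ such that the $\alpha^{\vec w}$
are defined. The \emph{jump clauses} for a connected set $X$ with
$\partial X\neq\emptyset$ are used only with $d=2$. They are
\begin{equation}\label{eq:jump}
G_X^{wR}(y,\dots,y)\ \leftarrow\ G_X^{\st R}(y,\dots,y),
\end{equation}
for all addresses $wR$ of length~2, where the superscripts denote constant types.

Finally, the \emph{inconsistency clauses} are $G\leftarrow\beta_1\land\beta_2$,
for all atoms $\beta_1,\beta_2$ over the signature of $\T$ and four fixed fresh
variables such that $\{\beta_1,\beta_2\}$, read as an ABox, is inconsistent with
$\T$. They never apply over a consistent ABox. Over an inconsistent one, they
derive every $G(\vec a)$ by (F2), as a rewriting must. This is why we only need
to consider consistent ABoxes.

For a set $\St$ of steps, let $\Pi_d(\St)$ consist of the auxiliary and
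inconsistency clauses and the step clauses for $\St$.

\begin{example}
Let $\T=\{A\sqsubseteq\exists P,\ \exists P^-\sqsubseteq\exists P\}$,
$\A=\{A(a)\}$ and $d=2$. The atoms
\[
v_0=x,\quad P(v_0,v_1),\quad P(v_1,v_2),\quad P(v_2,v_3),\quad P(v_4,v_3)
\]
are satisfied by sending $v_0,\dots,v_4$ to $a,aP,aPP,aPPP,aPP$. Step clauses place
$v_0$, $v_1$, $v_2$ and $v_4$ on short elements and leave $X=\{v_3\}$, whose image
is not short. A jump moves $\partial X=\{v_2,v_4\}$ from $aPP$ to $a\st P$, after
which $v_3$ can be placed on $a\st PP$:
\begin{align*}
G_X^{PP}(y,y)&\leftarrow G_X^{\st P}(y,y),\\
G_X^{\st P}(v_2,v_4)&\leftarrow E_{\st PP}(v_3)\land(v_2=v_3)\land(v_4=v_3).
\end{align*}
\end{example}

\subsubsection{Properties.}
In the next three lemmas, $\Pi$ is $\Pi_d(\St)$, possibly with some jump clauses
added. If a map $h$ sends each $u\in\partial X$ to a short element
$\vec b(u)\vec w(u)$, we write $G_X[h]$ for the ground atom
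$G_X^{\vec w}(\vec b(\partial X))$.

\begin{lemma}\label{l:step}
Let $(X,v,\Y)\in\St$ and let $h$ map $\partial X$ to short elements. Then $G_X[h]$
has a derivation with a clause for this step at the root iff $h$ can be extended
by a short element $h(v)$ so that it satisfies $\q_{X,v}$ and all $G_Y[h]$,
$Y\in\Y$, are derivable.
\end{lemma}
\begin{proof}
An instance of~\eqref{eq:step} with head $G_X[h]$ is determined by an individual
$b$ for $v$ and a short address $\vec w(v)$. Put $h(v)=b\,\vec w(v)$. The first
conjunct says that $h(v)$ is an element. The $\alpha^{\vec w}$ are then all defined
and true iff $h$ satisfies $\q_{X,v}$. The remaining conjuncts are the $G_Y[h]$.
\qed
\end{proof}

\begin{lemma}\label{l:sound}
Let $h$ map $\partial X$ to short elements. If $G_X[h]$ is derivable, then $h$
extends to a match for $X$.
\end{lemma}
\begin{proof}
We use induction on the derivation. If its root is a step clause, extend $h$ to
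$v$ by Lemma~\ref{l:step} and then to each $Y\in\Y$ by the induction hypothesis.
The sets $Y$ are disjoint, so these extensions are compatible, and (Split) applies.

If the root is a jump clause, then $h$ sends all of $\partial X$ to one element
$e=bwR$. By (Iso), $b\st R$ is an element, and the induction hypothesis gives a
match for $X$ that sends $\partial X$ to it. As $X$ is connected,
$\partial X\ne\emptyset$ and no edge leaves $\C^\st_{b\st R}$, this match lies in
$\C^\st_{b\st R}$. In particular, there is no atom $u=x_i$ with $u\in X$. Now
(Iso) carries the match to one in $\C^\st_e$ that extends~$h$. \qed
\end{proof}

\begin{lemma}\label{l:small}
The program $\Pi$ is nonrecursive and has small derivations. If
$|\partial X|\le k$ for all $(X,v,\Y)\in\St$, then its width is at most
$\max(k+1,4)$.
\end{lemma}
\begin{proof}
From head to body, a step clause replaces $X$ by disjoint nonempty proper subsets,
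while a jump clause keeps $X$ and shortens the address. Hence $\Pi$ is
nonrecursive, and no predicate $G_X^{\vec w}$ heads two nodes of one derivation.
Only the clauses for these predicates have IDB body atoms. So the non-root nodes
of a derivation correspond to distinct occurrences of body atoms in $\Pi$. The
width is read off the clauses. \qed
\end{proof}

Define, by induction on $|X|$, that $\St$ \emph{covers} $X$ if it contains a step
$(X,v,\Y)$ and covers every $Y\in\Y$.

\begin{corollary}\label{cor:depth}
If $\T$ has depth $\le d$ and $\St$ covers $V$, then $(\Pi_d(\St),G(\vec x))$ is
an NDL-rewriting of $(\T,\q(\vec x))$.
\end{corollary}
\begin{proof}
All elements of $\C^\st$ are short. By (Split), Lemma~\ref{l:step} and induction
on $|X|$, the atom $G_X[h]$ is derivable for every match $h$ for a covered set $X$.
Lemma~\ref{l:sound} gives the converse. Take $X=V$ and use~\eqref{eq:goal}. \qed
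\end{proof}

Let $\St_k$ be the set of all steps $(X,v,\Y)$ in which $X=V$ or $X$ is connected
with $|\partial X|\le k$, and $\Y$ consists of the connected components of
$X\setminus\{v\}$.

\begin{lemma}\label{l:construct}
For fixed $d$ and $k$, an \LNL-transducer computes $\Pi_d(\St_k)$ from the OMQ, as
well as the jump clauses for the connected sets $X$ with $1\le|\partial X|\le k$.
\end{lemma}
\begin{proof}
A connected $X$ containing $v$ is the component of $v$ in
$V\setminus\partial X$. So the steps can be enumerated by running through tuples
of at most $k+1$ variables. Membership in $X$, in the components of
$X\setminus\{v\}$ and in their boundaries is decided by reachability queries.
A type on $\partial X\cup\{v\}$ involves at most $(k+1)d$ roles. Thus every clause
is specified by boundedly many pointers into the input. By (F3), the oracle can
check its side conditions, and the clause is printed atom by atom, with the sets
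in predicate names listed in the fixed order. \qed
\end{proof}

\section{Bounded Treewidth and Bounded Depth}\label{sec:tw}

A \emph{tree decomposition} of width $\le t$ assigns to each node of a rooted tree
a \emph{bag} of at most $t+1$ variables, so that every edge lies in some bag and
the nodes whose bags contain any given variable $u$ form a nonempty subtree. Let
$\mathsf{top}(u)$ be the root of this subtree. A CQ has \emph{treewidth} $\le t$
if such a decomposition exists. We only need its existence.

\begin{lemma}\label{l:tw}
If $\q$ has treewidth $\le t$, then $\St_t$ covers $V$.
\end{lemma}
\begin{proof}
Order the variables $u$ by nondecreasing depth of $\mathsf{top}(u)$. Call $X$
\emph{good} if $X=V$, or $X$ is connected and all of $\partial X$ precedes all of
$X$. Let $v$ be the first variable of a good set $X$. Every component $Y$ of
$X\setminus\{v\}$ is good, as $\partial Y\subseteq\partial X\cup\{v\}$. So it
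suffices to show that $|\partial X|\le t$ when $X$ is good and connected.

The nodes whose bags meet $X$ form a subtree, and its root is $\mathsf{top}(v)$.
Any $u\in\partial X$ occurs in the bag of some node $n$ of this subtree. Since
$\mathsf{top}(u)$ is no deeper than $\mathsf{top}(v)$, the path from $n$ up to
$\mathsf{top}(u)$ passes through $\mathsf{top}(v)$. Hence the bag of
$\mathsf{top}(v)$ includes $\partial X\cup\{v\}$. \qed
\end{proof}

By Corollary~\ref{cor:depth}, $\Pi_d(\St_t)$ gives a rewriting of every OMQ in
class~(\emph{i}). Lemmas~\ref{l:construct}, \ref{l:small} and~\ref{l:eval} provide
the bounds in Theorem~\ref{thm:main} for this class.

\section{Bounded-Leaf CQs and Bounded Depth}\label{sec:lin}

Both remaining cases use the following property of trees.

\begin{lemma}\label{l:leaves}
In a tree with at most $\ell$ leaves, at most $\ell$ edges leave any connected set.
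\end{lemma}
\begin{proof}
Continue each such edge away from the set until a leaf is reached. As there are no
cycles, these leaves are distinct. \qed
\end{proof}

For an OMQ in class~(\emph{ii}), list $V$ as $v_1,\dots,v_n$ by distance from a
fixed variable, breaking ties by input order, and put $X_i=\{v_i,\dots,v_n\}$.
Let $\St$ consist of the steps $(X_i,v_i,\{X_{i+1}\})$, for $i<n$, and
$(X_n,v_n,\emptyset)$. It covers $V$, so $\Pi_d(\St)$ gives a rewriting by
Corollary~\ref{cor:depth}. Each nonempty $V\setminus X_i$ is connected, whence
$|\partial X_i|\le\ell$ by Lemma~\ref{l:leaves}. Distances can be found with an
\NL{} oracle, so $\Pi_d(\St)$ is computed as in Lemma~\ref{l:construct}, with the
index $i$ specifying the step.

To make the program linear, write each step clause as
$\gamma\leftarrow\gamma'\land\beta_1\land\dots\land\beta_m$, where $\gamma'$ is the
atom for $X_{i+1}$ (absent if $i=n$) and the $\beta_j$ are auxiliary atoms or
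equalities. Let $\vec z$ list $\partial X_i\cup\{v_i\}$. Using fresh predicates,
replace the clause by
\[
F_0(\vec z)\leftarrow\gamma',\qquad
F_j(\vec z)\leftarrow F_{j-1}(\vec z)\land\beta_j\quad(1\le j\le m),\qquad
\gamma\leftarrow F_m(\vec z).
\]
Then unfold each auxiliary $\beta_j$: make one copy of its clause for every
auxiliary clause defining $\beta_j$, substituting the body of the latter, which
is a single EDB atom with at most one new variable. This logspace transformation
yields an equivalent linear NDL program of bounded width. With Lemma~\ref{l:eval},
it proves Theorem~\ref{thm:main} for class~(\emph{ii}).

\section{Bounded-Leaf CQs and Arbitrary Depth}\label{sec:arb}

For an OMQ in class~(\emph{iii}), set $d=2$ and let $\Pi$ be $\Pi_2(\St_\ell)$
together with all jump clauses. By Lemma~\ref{l:leaves}, \emph{every} connected
$X$ has $|\partial X|\le\ell$. So $\St_\ell$ has a step for each $v\in X$, and we
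are free to choose the next variable according to the match.

\begin{lemma}\label{l:complete}
If $X$ is connected and $h$ is a match for $X$ that sends $\partial X$ to short
elements, then $G_X[h]$ is derivable.
\end{lemma}
\begin{proof}
We use induction on $|X|$.

\emph{Case 1: $h(v)$ is short for some $v\in X$.} Take the step $(X,v,\Y)$ in
$\St_\ell$. Each $Y\in\Y$ is connected and $h$ sends $\partial Y$ to short
elements. By (Split), the induction hypothesis and Lemma~\ref{l:step}, $G_X[h]$ is
derivable.

\emph{Case 2: all elements of $h(X)$ have length at least~3.} Then every edge with
an end in $X$ is mapped to a parent--child pair. So $h(X\cup\partial X)$ is a
connected part of a tree, and thus lies in $\C^\st_e$ for its shortest element $e$.
The elements of $h(\partial X)$ are short and adjacent to $h(X)$. They therefore
have length exactly~2 and all coincide with $e$. It follows that $h(X)$ contains
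$e$ if $\partial X=\emptyset$, and a child of $e$ otherwise.

Let $e$ begin with $a$ and end with $R$. By (Iso), replacing the prefix $e$ by
$a\st R$ turns $h$ into a match $h'$ for $X$. It sends $\partial X$ to $a\st R$
and some $v\in X$ to $a\st R$ or a child of it, all of which are short. By
Case~1, $G_X[h']$ is derivable. If $\partial X=\emptyset$, this atom is $G_X[h]$.
Otherwise, $G_X[h]$ follows from it by~\eqref{eq:jump}. \qed
\end{proof}

Lemmas~\ref{l:sound} and~\ref{l:complete} for $X=V$, together with~\eqref{eq:goal},
show that $(\Pi,G(\vec x))$ is a rewriting. Lemmas~\ref{l:construct},
\ref{l:small} and~\ref{l:eval} again provide the bounds. This completes the proof
of Theorem~\ref{thm:main}.

\section{Conclusions}

The three cases differ in the order in which variables are placed. Bounded
treewidth guarantees that some order keeps the boundaries small. A bounded number
of leaves guarantees an order that does so without splitting the query, which
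gives a linear program. It also guarantees that, with splitting, every order keeps
the boundaries small, which lets us postpone the deep variables until a jump
applies. Section~\ref{sec:arb} uses nothing else about the query. It therefore
holds for all connected CQs in which every connected set of variables has at most
$\ell$ neighbours, for example, for cycles.

The programs above can have linear depth, whereas the \LOGCFL{} programs
of~\cite{BKKPZ16} have logarithmic depth. By Lemma~\ref{l:eval}, this does not
affect the complexity of evaluation. We have not optimised the degrees of the
polynomials or tested the rewritings on datalog engines.

\end{document}
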